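\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Quantum Power Flows without Tomography:\\ From Square-Root Conditioning to Provable Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grids with much renewable generation must solve the nonlinear power-flow equations ever more often. Quantum Newton--Raphson methods pay at least the condition number $\kappa$ for each linear solve and download all $N$ bus voltages after each iteration. Recent work argues that these costs leave little or no room for quantum advantage. In this paper, we give an algorithm for AC power flow with PV and PQ buses that returns any bus voltage to accuracy $\epsilon$ in time $\tO(\sqrt\kappa/\epsilon)$, times a polynomial in two dimensionless parameters that measure loading and distance from collapse. The bound assumes that the grid is stored in quantum random access memory (QRAM), and it includes every download. The voltage state can be prepared with only polylogarithmic dependence on $\epsilon$. We prove that $\sqrt\kappa/\epsilon$ is optimal up to logarithms. On a family of planar grids of degree three, the algorithm takes time $\tO(\sqrt N)$, while every classical algorithm needs $\Omega(N)$ queries. When capacitive lines are allowed, the problem it solves is BQP-complete.
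\end{abstract}

\section{Power flow in large grids}

\subsection{Motivation}
Decarbonization replaces a few large power plants by many small, fluctuating sources. Operators must then examine more scenarios on larger networks, and each scenario is a nonlinear power-flow problem. Often only a few outputs matter, such as the voltages at monitored buses.

Liu, Zheng, Hanada, Setia and Wu \cite{liu} proposed to accelerate the Newton--Raphson method with the HHL linear solver \cite{hhl}. Their algorithm, QPF-HHL, costs
\begin{equation}\label{eq:old}
\cO\big(K_{\max}\,s^2\kappa_J^2\,\epsilon^{-2}\log N\big)\times(\text{cost of downloading an iterate}).
\end{equation}
Here $K_{\max}$ counts iterations, and $s$ and $\kappa_J$ are the sparsity and condition number of the Jacobian. The iterates are dense in general, so the last factor is at least linear in $N$. Moreover, $\kappa_J$ grows with $N$.

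We replace \eqref{eq:old} by the total cost
\begin{equation}\label{eq:new}
\tO\Big(\sqrt\kappa\,\big(\Gamma^5+\Gamma^2/\epsilon\big)\Big),\qquad \Gamma=\gamma^2\Lambda^3,
\end{equation}
for one bus voltage (Theorem~\ref{thm:main}). The parameter $\kappa$ is a Laplacian condition number, and $\kappa=\cO(\kappa_J)$ for ordinary inductive lines. The parameter $\Lambda$ measures the loading, and $\gamma$ is an inverse stability margin. Neither has to lie below a threshold. Section~\ref{sec:par} defines them and gives natural ill-conditioned grids on which both are polylogarithmic. Section~\ref{sec:lower} proves optimality and two separations from classical computing.

\subsection{Background of quantum power flow}
Quantum power flow was introduced in the fast-decoupled setting in \cite{feng}. Analyses after \cite{liu} have been mostly negative. Pareek, Jayakumar, Coffrin and Misra counted input and output costs \cite{pareek1} and obtained the baseline $\Omega(N\kappa_J/\epsilon)$ for AC solvers made of linear solves and tomography \cite{pareek2}. Khanpour and Talkington \cite{kt} proved that bounded degree and treewidth force $\kappa=\Omega(N)$. They deduced that methods built on a quantum linear solver need $\Omega(N)$ queries even for one normalized output of DC power flow. Those bounds do not apply to our algorithm, which never applies a linear solver to the unscaled Jacobian and which measures errors in per unit.

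For \emph{linear} resistor networks, Wang \cite{wang} used quantum walks to prepare electrical flows and estimate effective resistances; see also \cite{ij,ap,arz}. The time evolution of linear RLC circuits gives a BQP-complete problem \cite{dutt}. For nonlinear equations, quantum Newton methods either read out each iterate \cite{xue1} or stay coherent at a cost that multiplies with each iteration \cite{nw,dp}. Series methods reach polylogarithmic dependence on $\epsilon$ when the nonlinearity is weak \cite{xue2}. To our knowledge, no earlier algorithm has a proved advantage for nonlinear power flow with readout included.

We borrow continuation in the load \cite{ac}, logarithmic voltage variables \cite{lyw}, Wang's construction of electrical flows, and the amplification of encodings between nonlinear steps \cite{dp}. We also use Maurey's sampling argument \cite{pisier}, random Pauli measurements as in classical shadows \cite{hkp}, and McKean's idea of representing a nonlinear solution by a branching process \cite{mckean}. The main new step is to show that an operating point has an approximate classical description whose length does not depend on $N$ or $\kappa$. We convert between this description and a quantum encoding of the exact solution, in both directions, at cost proportional to $\sqrt\kappa$.

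\subsection{Mathematical modeling}
The network is connected and has $N$ buses and polynomially many lines. Bus $0$ is the slack bus, with $v_0=1$. Line $e$ has endpoints $e^+,e^-$ and admittance $y_e\in\mathbb C\setminus\{0\}$. Parallel lines are allowed. Bus $j\ne0$ has a shunt admittance $h_j$. A PQ bus specifies its complex injection $s_j$. A PV bus specifies its active injection $s_j\in\mathbb R$ and its magnitude $|v_j|=V_j$. The magnitudes are given by a real vector $\nu$ with $\nu_j=\log V_j$ at PV buses. Its other entries are arbitrary, for example zero.

Bus vectors $u$ are indexed by $j\neq0$, with the convention $u_0=0$. Define
\begin{gather*}
\Delta_eu=u_{e^+}-u_{e^-},\qquad (Au)_e=\sqrt{|y_e|}\,\Delta_eu,\qquad \omega_e=y_e/|y_e|,\qquad W=\diag(\omega_e),\\
L=A^TA,\qquad Y=A^TWA,\qquad D=\diag(D_j),\qquad D_j=\sum_{e\ni j}|y_e|.
\end{gather*}
Thus $Y$ is the admittance matrix of the lines and $L$ is a positive definite Laplacian. Unmarked norms are Euclidean or operator norms.

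Let $R\ge\max_j(L^{-1})_{jj}$ be a known bound on the effective resistance to the slack bus. Multiplying all $y_e,h_j,s_j$ by $R$ leaves the voltages unchanged, so \emph{we take $R=1$} unless $R$ is displayed. The unit electrical flows $\phi_j=AL^{-1}\ket j$, with $\phi_0=0$, then satisfy
\begin{equation}\label{eq:flow}
\|\phi_j\|\le1,\qquad \phi_j^TAu=u_j,\qquad \|u\|_\infty\le\|Au\|.
\end{equation}

Write $v_j=e^{w_j}$ and scale $s,h,\nu$ by a load parameter $t\in[0,1]$. The conjugated power mismatch at bus $j$, divided by $|v_j|^2$, is
\begin{equation}\label{eq:f}
f_j=\sum_{e=\{j,l\}}y_e\big(1-e^{w_l-w_j}\big)+th_j-t\bar s_je^{-2\re w_j}.
\end{equation}
The power-flow equations require $f_j=0$ at PQ buses, and $\re f_j=0$ and $\re w_j=t\nu_j$ at PV buses.

Our unknown is the line vector $x=A(w-t\nu)$. It lies in the real vector space
\[
\cX=\{Au:\ \re u_j=0\text{ at every PV bus}\}.
\]
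Let $\Pi$ project onto the span of the columns of $A$, and let $\Pi_0$ project onto the span of its PQ columns. The orthogonal projector onto $\cX$ is $P\xi=\Pi_0\re\xi+\ii\,\Pi\im\xi$. Since
\[
\re\langle Au,\ii AL^{-1}f\rangle=\sum_j(\im u_j\re f_j-\re u_j\im f_j),
\]
the equations are equivalent to $F_t(x):=P\ii AL^{-1}f=0$.

Put $\psi_p(z)=\sum_{k\ge0}z^k/(k+p)!$, so that $1-e^z=-z-z^2\psi_2(z)$. Substituting in \eqref{eq:f} and using $AL^{-1}A^T=\Pi$ gives
\begin{align}
F_t(x)&=P\ii\big[WAw+\cS_t(w)\big],\label{eq:F}\\
\cS_t(w)&=t\sum_j\big(h_j-\bar s_je^{-2\re w_j}\big)\phi_j-\sum_{e,\pm}\omega_e\psi_2(\mp\Delta_ew)(Aw)_e^2\,\phi_{e^\pm}.\label{eq:S}
\end{align}
We call $\cS_t$ the \emph{source}. It contains the whole nonlinearity and is a combination of unit flows. The derivative at the flat start is $J_0=DF_0(0)=P\ii W$ on $\cX$. Operators on $\cX$ and their inverses are extended by zero on $\cX^\perp$.

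\subsection{Condition number, loading and stability margin}\label{sec:par}
Let $m_j=|s_j|+|h_j|$ and $m=\sum_jm_j$. We seek the operating point reached from the flat start. We assume that there is a continuous curve $x(t)\in\cX$ with $x(0)=0$ and $F_t(x(t))=0$, along which
\[
\tfrac12\le|v_j|\le2,\qquad |\im\Delta_ew|\le\tfrac\pi2 .
\]
The algorithm is given numbers $\kappa,\Lambda,\gamma\ge1$ such that, for all $t\in[0,1]$,
\begin{equation}\label{eq:promise}
D\preceq\kappa L,\qquad \max\{m,\|A\nu\|,\|Aw(t)\|\}\le\Lambda,\qquad \|DF_t(x(t))^{-1}\|\le\gamma .
\end{equation}
In the original units, $\Lambda$ bounds the total load in units of $1/R$. The parameter $\gamma$ measures the Jacobian relative to $L$, so it excludes the ill-conditioning of $L$ itself.

Part (a) below compares $\kappa$ with $\kappa_J$. Part (b) shows that the standard solvability condition for distribution networks \cite{bz,wblp} implies all our assumptions. Its existence statement is from those papers.

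\begin{proposition}\label{prop:par}
Suppose that there are no shunts.
\begin{enumerate}
\item[(a)] Suppose that all lines are inductive, with $-\im\omega_e\ge\beta>0$. Then $\|J_0^{-1}\|\le1/\beta$. One may take $\kappa=\kappa_J/\beta^2$, where $\kappa_J$ is the condition number of the Cartesian Jacobian at the flat start.
\item[(b)] Suppose that there are no PV buses, that $\|J_0^{-1}\|\le\gamma_0$, and that
\[
\zeta:=\max_j\sum_l|(Y^{-1})_{jl}|\,|s_l|<\tfrac14 .
\]
Then the curve exists for $\nu=0$, with $\Lambda=\max\{1,4\gamma_0m\}$ and $\gamma=\cO(\gamma_0\Lambda^3/(1-4\zeta))$. One always has $\zeta\le\gamma_0m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\xi\in\cX$ we have $\re\langle\xi,J_0\xi\rangle=-\sum_e\im\omega_e|\xi_e|^2\ge\beta\|\xi\|^2$. This proves the first claim.

The Cartesian Jacobian $\mathbf J$ maps $u$ to $\re Yu$ at all buses, $-\im Yu$ at PQ buses and $2\re u$ at PV buses. Let $p$ be a real unit eigenvector for the least eigenvalue $\lambda$ of $L$, and let $u=\mathbf J^{-1}(p,0,0)$. Then $Au\in\cX$ and $J_0Au=\ii AL^{-1}p$. Since $\|J_0\|\le1$, we get $\|Au\|^2\ge1/\lambda$, and so
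\[
\|\mathbf J^{-1}\|\ge p^T\im u=\re\langle Au,J_0Au\rangle\ge\beta/\lambda .
\]
Also $\mathbf J$ has the entries $\re(\ii Y_{jj})\ge\beta D_j$. Hence $\kappa_J\ge\beta^2\max_jD_j/\lambda$, which gives $D\preceq(\kappa_J/\beta^2)L$.

(b) Here $J_0^{-1}=-\ii AY^{-1}A^T$. By \eqref{eq:flow}, every bus vector $g$ satisfies
\begin{equation}\label{eq:Yinv}
\|Y^{-1}g\|_\infty\le\|AY^{-1}g\|\le\gamma_0\|AL^{-1}g\|\le\gamma_0\|g\|_1 .
\end{equation}
This gives $\zeta\le\gamma_0m$. With entrywise products, the equations read $v=1+tY^{-1}(\bar s/\bar v)$. The right side maps the set $\|v-1\|_\infty\le\frac12$ to itself and is $4\zeta$-Lipschitz there. Its fixed point is continuous in $t$ and obeys the voltage and angle limits. The logarithm is $2$-Lipschitz on this set, so $\|Aw\|\le2\|A(v-1)\|\le4\gamma_0m$.

The identity $\Delta_e(vu)=v_{e^+}\Delta_eu+u_{e^-}\Delta_ev$ and \eqref{eq:flow} give $\|A(vu)\|=\cO(\Lambda)\|Au\|$. The same holds for $1/v$. By duality, $\|AL^{-1}(vg)\|=\cO(\Lambda)\|AL^{-1}g\|$.

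Let $g$ be the derivative of $f=(Y(v-1)-t\bar s/\bar v)/v$ at the solution, when $w$ moves in direction $u$. Put $a=\|AL^{-1}g\|=\|DF_t(x(t))Au\|$. Then $z=vu$ satisfies
\[
z=Y^{-1}(vg)-tY^{-1}(\bar s\bar z/\bar v^2).
\]
By \eqref{eq:Yinv}, $(1-4\zeta)\|z\|_\infty=\cO(\gamma_0\Lambda a)$ and $\|Az\|\le\cO(\gamma_0\Lambda a)+4\gamma_0m\|z\|_\infty$. Together with $\|Au\|=\cO(\Lambda)\|Az\|$, this proves the bound on $\gamma$.
\end{proof}

For example, take a square lattice, or a bounded-degree tree of logarithmic depth. Let its lines be passive and of comparable admittance, with $\beta$ fixed. Let the buses consume active and reactive power in any pattern with $\zeta\le0.24$. The slack bus supplies $\sum_j(-s_j)+\sum_e\bar y_e|\Delta_ev|^2$. Every term lies in the first quadrant and the sum has modulus at most $D_0/2$, so $m\le D_0$. These networks have $RD_0=\cO(\log N)$ and $\kappa\le\operatorname{tr}(DL^{-1})=\cO(N\log N)$. Hence $\Gamma$ is polylogarithmic, and \eqref{eq:new} becomes $\tO(\sqrt N/\epsilon)$.

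We return to the general model. Call $w$ \emph{safe} if $|\re w_j|\le1$, $|\Delta_ew|\le3$ and $\|Aw\|\le2\Lambda$. By \eqref{eq:flow}, every $x\in\cX$ within distance $1/4$ of $x(t)$ gives a safe $w$. For $\xi=Au\in\cX$, differentiating \eqref{eq:f} gives
\begin{equation}\label{eq:DF}
DF_t(x)\xi=P\ii\Big[W\xi+2t\sum_j\bar s_je^{-2\re w_j}(\re u_j)\phi_j-\sum_{e,\pm}\omega_e\psi_1(\mp\Delta_ew)(Aw)_e\xi_e\phi_{e^\pm}\Big].
\end{equation}
The Taylor series of $F_t(x+\xi)$ converges for every $\xi$. Its term of order $r\ge2$ is
\begin{equation}\label{eq:taylor}
-\frac{P\ii}{r!}\Big[t\sum_j\bar s_je^{-2\re w_j}(-2\re u_j)^r\phi_j+\sum_{e,\pm}\omega_e\psi_0(\mp\Delta_ew)\,\xi_e^2(\mp\Delta_eu)^{r-2}\phi_{e^\pm}\Big].
\end{equation}

\begin{lemma}\label{lem:der}
At safe points, $\|DF_t\|$ and $\|D^2F_t\|$ are $\cO(\Lambda)$. Moreover, $\|x(t)-x(t')\|=\cO(\gamma\Lambda^2)|t-t'|$.
\end{lemma}
\begin{proof}
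The exponentials and the values of $\psi_p$ in \eqref{eq:DF} and \eqref{eq:taylor} are bounded. Estimate the bus sums by \eqref{eq:flow} and $m\le\Lambda$, and the line sums by Cauchy--Schwarz. This proves the first claim.

The derivative $\partial_tF_t$ is the right side of \eqref{eq:DF} with $u=\nu$, plus $P\ii\sum_j(h_j-\bar s_je^{-2\re w_j})\phi_j$. Its norm is $\cO(\Lambda^2)$. The implicit function theorem gives $x'(t)=-(DF_t)^{-1}\partial_tF_t$.
\end{proof}

\section{Uploading and downloading}

\subsection{Uploading: QRAM and electrical flows}\label{sec:up}
As in \cite{liu,pareek2}, the data are held in QRAM. For each non-slack bus it stores the type, $s_j,h_j,\nu_j$ and the list of incident lines. For each line label it stores the endpoints and admittance, or a flag that the label is unused. It also stores binary trees of partial sums of three kinds: of $|y_e|$ over each list, of $m_j$, and of $(A\nu)_e^2$. The corresponding amplitude states can then be prepared at polylogarithmic cost \cite{gr}. Filling these tables takes one pass over the data and involves no solve.

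We assume that stored numbers can be read to any required precision. \emph{Cost} counts gates, QRAM accesses and classical operations once the tables are filled. The notation $\tO$ hides powers of $\log(N\kappa\Gamma/\epsilon)$.

A \emph{block} of a circuit is the matrix it applies between given input and output registers when all other qubits start and end in $\ket0$. A matrix or vector $X$ is \emph{$(\alpha,T)$-encoded} if, for every $\eta>0$, we can build a circuit of cost $T\operatorname{polylog}(N\kappa\Gamma/\eta)$ whose block is within $\eta$ of $X/\alpha$. The normalization $\alpha$ can always be increased. We use the following rules from \cite[Lemmas 52, 53 and Theorems 30, 31, 41, 58]{gslw}.
\begin{itemize}
\item[(E1)] Adjoints keep $(\alpha,T)$. In products and tensor products the normalizations multiply, and in sums they add. The costs add.
\item[(E2)] If $2\|X\|\le\alpha'\le\alpha$, then $X$ is $(\alpha',T\alpha/\alpha')$-encoded.
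\item[(E3)] Suppose that the nonzero singular values of $X$ are at least $\sigma$. Then the projector onto its range is $(1,T\alpha/\sigma)$-encoded, and its pseudoinverse is $(\cO(1/\sigma),T\alpha/\sigma)$-encoded.
\item[(E4)] If $X$ is Hermitian, then $e^{\ii X}$ is $(1,T(\alpha+1))$-encoded.
\end{itemize}
An input error $\eta$ grows to at most $\sqrt\eta$ times a polynomial in the number of calls \cite[Lemma 22]{gslw}. So these rules may be nested to any fixed depth.

Conjugating all gates encodes $\bar X$. By (E1), we can therefore pass between a complex object and its \emph{real form} with a constant loss. The real form of a vector is $\re\xi\otimes\ket0+\im\xi\otimes\ket1$. Line vectors and real-linear maps such as $P$ are kept in real form by default. Define
\[
K=\sum_j\ket j\bra j\otimes\phi_j,\qquad K_\pm=\sum_e\ket e\bra e\otimes\phi_{e^\pm}.
\]
The next lemma is a coherent version of Wang's construction \cite{wang}.

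\begin{lemma}\label{lem:K}
The operators $P$, $K$ and $K_\pm$ are $(\cO(1),\sqrt\kappa)$-encoded.
\end{lemma}
\begin{proof}
The isometries
\[
\ket j\mapsto\sum_{e\ni j}\sqrt{|y_e|/D_j}\,\ket{j,e},\qquad \ket e\mapsto\big(\ket{e^+,e}-\ket{e^-,e}\big)/\sqrt2
\]
have polylogarithmic cost. The first, followed by the adjoint of the second, is $AD^{-1/2}/\sqrt2$. Its singular values are at least $1/\sqrt{2\kappa}$, and this stays true after deleting the PV columns. Rule (E3) gives $\Pi$ and $\Pi_0$, and hence $P$.

Controlled on $j$, add a line $*$ of weight $1$ from $j$ to the slack bus. Put $r_j=(L^{-1})_{jj}\le1$. Since $D_j\ge1/r_j\ge1$, this at most doubles $D$. It does not decrease $L$. So the projector $\Pi'$ of the new network has the same cost. The Sherman--Morrison formula gives
\[
\Pi'\ket*=\frac{\phi_j+r_j\ket*}{1+r_j},\qquad \bra*(I-\Pi')\ket*=\frac1{1+r_j}\in[\tfrac12,1].
\]
The first identity, restricted to the old lines, encodes $K\diag(1/(1+r_j))$. The second encodes the diagonal factor, which (E3) inverts. For $K_\pm$, compute $e^\pm$, apply $K$ and uncompute.
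\end{proof}

Let $\mu=(\sqrt{m_j})_j$, which is $(\sqrt\Lambda,1)$-encoded. For line vectors $\xi_q$, put $u_{q,j}=\phi_j^T\xi_q$. Then $\diag(u_q)=K^T(I\otimes\xi_q)$. For any diagonal matrix $c$,
\begin{align}
\sum_jm_jc_j\Big(\prod_{q=1}^ru_{q,j}\Big)\phi_j&=(\mu^T\otimes I)\,K\,c\prod_{q=1}^r\big[K^T(I\otimes\xi_q)\big]\,\mu,\label{eq:bus}\\
\sum_ec_e\xi_{1,e}\xi_{2,e}\Big(\prod_{q=3}^r\Delta_eu_q\Big)\phi_{e^\pm}&=(\xi_2^T\otimes I)\,K_\pm\,c\prod_{q=3}^r\big[(K_+-K_-)^T(I\otimes\xi_q)\big]\,\xi_1.\label{eq:line}
\end{align}
Each $\xi_q$ appears exactly once on the right, and no normalization there depends on $N$ or $\kappa$.

\begin{lemma}\label{lem:fun}
Let $w$ be safe and let $Aw$ be $(5\Lambda,T)$-encoded, with $T\ge\sqrt\kappa$. Then the diagonal matrices with entries $e^{w_j}$, $e^{-2\re w_j}$ and $\psi_p(\pm\Delta_ew)$, for $p=0,1,2$, are $(\cO(1),\Lambda T)$-encoded. Also $F_t(x)$ is $(\cO(\Lambda^2),\Lambda T)$-encoded, and $DF_t(x)$ is $(\cO(\Lambda),\Lambda T)$-encoded.
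\end{lemma}
\begin{proof}
The matrices $\diag(w_j)=K^T(I\otimes Aw)$ and $\diag(\Delta_ew)=(K_+-K_-)^T(I\otimes Aw)$ are $(\cO(\Lambda),T)$-encoded. By safety and (E2), $\diag(\re w_j)$ and $\diag(\Delta_ew)$ are $(6,\Lambda T)$-encoded. Apply (E1) to the Taylor series of the required functions, truncated after $\cO(\log(1/\eta))$ terms. The normalization is at most $\sum_k12^k/k!=\cO(1)$. The remaining factor $e^{\ii\im w_j}$ comes from (E4).

The diagonal matrices with entries $h_j/m_j$, $\bar s_j/m_j$ and $\omega_e$ are $(1,1)$-encoded from QRAM, with $0/0=0$. So \eqref{eq:bus} with $r=0$ and \eqref{eq:line} with $\xi_1=\xi_2=Aw$ encode the source, and hence $F_t(x)$.

In \eqref{eq:DF}, the bus sum has the form $(\mu^T\otimes I)KcK^T(\mu\otimes I)\re\xi$. The line sums have the form $((Aw)^T\otimes I)K_\pm c\,\xi$. Each of these operators has normalization $\cO(\Lambda)$.
\end{proof}

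\subsection{Downloading: shadows of the source}
By \eqref{eq:F}, the solution satisfies
\begin{equation}\label{eq:fixed}
x(t)=-J_0^{-1}P\ii\big[tWA\nu+\cS_t(w(t))\big].
\end{equation}
The vector $x(t)$ is dense in general. However, the coefficients of the unit flows in the source have total modulus $\cO(\Lambda^2)$, so a few samples approximate the source well. We download these samples. A \emph{checkpoint} is a number $\tau\in[0,1]$ and a list of pairs $(j_q,c_q)$ with $\sum_q|c_q|\le C_0\Lambda^2$. It represents the vector
\begin{equation}\label{eq:check}
\hat x=-J_0^{-1}P\ii\Big[\tau WA\nu+\sum_qc_q\phi_{j_q}\Big]\in\cX .
\end{equation}
The absolute constant $C_0$ is fixed in the next proof.

\begin{lemma}\label{lem:down}
Let $Aw(t)$ be $(5\Lambda,T)$-encoded, with $T\ge\sqrt\kappa$, and let $0<\delta,p<\frac12$. With probability at least $1-p$, we can find a checkpoint with $\|\hat x-x(t)\|\le\delta/2$. It has $\cO(M)$ entries, where $M=\cO(\gamma^2\Lambda^4\delta^{-2}\log(1/p))$. The cost is $M\Lambda T$ up to logarithmic factors.
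\end{lemma}
\begin{proof}
First treat the encodings as exact. Hadamard tests on a basis state give a bounded, unbiased estimate of any entry of the diagonal matrices in Lemma~\ref{lem:fun}. One \emph{shot} is the sum of two parts.

For the bus part, draw $j$ with probability $m_j/m$. Obtain such an estimate $a$ of $e^{-2\re w_j}$, and record $t(m/m_j)(h_j-\bar s_ja)\phi_j$. Omit this part if $m=0$.

For the line part, put $\xi=Aw(t)$ and $\alpha=5\Lambda$. Run the circuit for the real form of $\xi$ and measure its ancillas. Record zero unless they are all $0$. Otherwise measure the line label $e$. Then measure the last qubit in the Pauli $Z$ or $X$ basis, chosen by a fair coin, with outcome $\sigma=\pm1$. Set $\chi=2\alpha^2\sigma$ in the first case and $\chi=2\ii\alpha^2\sigma$ in the second. Then
\[
\mathbb E\big[\chi\,\mathbf 1_{\{e\text{ is observed}\}}\big]=(\re\xi_e)^2-(\im\xi_e)^2+2\ii\re\xi_e\im\xi_e=\xi_e^2 .
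\]
Obtain fresh estimates $a_\pm$ of $\psi_2(\mp\Delta_ew)$, and record $-\omega_e\chi(a_+\phi_{e^+}+a_-\phi_{e^-})$.

By \eqref{eq:S}, the mean of a shot is $\cS_t(w(t))$. A shot has at most three coefficients, of total modulus at most $C_0\Lambda^2$ for an absolute constant $C_0$. Its norm obeys the same bound. The average of $M$ independent shots therefore has expected error at most $C_0\Lambda^2/\sqrt M$. By the bounded-differences inequality, its error is at most
\[
C_0\Lambda^2\big(1+\sqrt{2\log(1/p)}\big)/\sqrt M
\]
with probability at least $1-p$. Choose $M$ to make this at most $\delta/(4\gamma)$. Choose the circuit errors polynomially small in $\delta/(\gamma\Lambda)$, so that they bias the mean by at most $\delta/(4\gamma)$. Use the average as the list, set $\tau=t$, and compare \eqref{eq:fixed} with \eqref{eq:check}.
\end{proof}

\section{Quantum algorithms}

\subsection{From a checkpoint to the exact solution}
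The next lemma removes the error of a checkpoint without any measurement. For a sufficiently small absolute constant $c>0$, set
\[
\rho=\frac{c}{\gamma\Lambda},\qquad\delta=\frac\rho5 .
\]

\begin{lemma}\label{lem:solve}
If QRAM holds a checkpoint with $\|\hat x-x(t)\|\le\delta$, then $Aw(t)$ is $(5\Lambda,\gamma^4\Lambda^5\sqrt\kappa)$-encoded.
\end{lemma}
\begin{proof}
\emph{Step 1: the local equation.} Put $A\hat w=\hat x+tA\nu$ and $J=DF_t(\hat x)$. The segment from $\hat x$ to $x(t)$ is safe. By Lemma~\ref{lem:der}, both $\|F_t(\hat x)\|$ and $\|J-DF_t(x(t))\|$ are $\cO(\Lambda\delta)$. For small $c$ they are at most $1/(2\gamma)$. In particular, $\|J^{-1}\|\le2\gamma$. The correction $\xi^*=x(t)-\hat x$ solves
\begin{equation}\label{eq:local}
\xi=b+\sum_{r\ge2}\Psi_r(\xi,\dots,\xi),\qquad b=-J^{-1}F_t(\hat x).
\end{equation}
Here $\Psi_r$ is $-J^{-1}$ times \eqref{eq:taylor} at $\hat w$. We make it real-multilinear by giving each of the $r$ factors its own argument.

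\emph{Step 2: a random circuit for $\Psi_r$.} The map $\Psi_r$ contains one bus sum and two line sums. Split the diagonal coefficient and every argument into real and imaginary parts. This gives $3\cdot2^{r+1}$ terms, some of them zero. Each term is $J^{-1}P$ applied to a scalar of modulus at most $2^r$ times a real expression of the form \eqref{eq:bus} or \eqref{eq:line}.

Suppose that we have circuits whose blocks are the real forms of $\xi_1,\dots,\xi_r$. Each term uses each of them, or its inverse, exactly once. The real or imaginary part is selected by fixing one qubit. The term also uses $\cO(r)$ circuits from a fixed finite list: $J^{-1}$, $P$, $K$, $K_\pm$, $K_+-K_-$, $\mu$ and the diagonal coefficients. The factor $J^{-1}$ has normalization $\cO(\gamma)$. The two factors $\mu$ contribute $\Lambda$, and every other factor contributes $\cO(1)$.

Choose one term uniformly at random. After increasing normalizations, the expected block is
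\[
\Psi_r(\xi_1,\dots,\xi_r)/B_r,\qquad B_r=C^r\gamma\Lambda,
\]
for an absolute constant $C\ge1$. Blocks have norm at most $1$, so $\|\Psi_r\|\le B_r$. If $c\le1/(16C^2)$, then
\begin{equation}\label{eq:small}
B_r\rho^{r-1}\le4^{-r}\qquad(r\ge2).
\end{equation}
On the ball $\|\xi\|\le\rho$, the right side of \eqref{eq:local} thus has Lipschitz constant at most $\sum_{r\ge2}r4^{-r}=7/36$. So $\xi^*$ is the only solution in this ball, and $\|b\|\le2\delta<11\rho/24$.

\emph{Step 3: the cost of the fixed circuits.} The checkpoint list and its partial sums encode the vector $(\sqrt{|c_q|})_q$. As in \eqref{eq:bus}, the vector $\sum_qc_q\phi_{j_q}$ is then $(\cO(\Lambda^2),\sqrt\kappa)$-encoded. Using the norm bounds above, we obtain in order:
\begin{center}
\begin{tabular}{llll}
\hline
Object & Normalization & Cost$/\sqrt\kappa$ & Reason\\
\hline
$J_0^{-1}$ & $\cO(\gamma)$ & $\gamma$ & Lemma~\ref{lem:K}, (E3)\\
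$A\hat w$ & $\cO(\gamma\Lambda^2)$ & $\gamma$ & \eqref{eq:check}, (E1)\\
$A\hat w$ & $4\Lambda$ & $\gamma^2\Lambda$ & (E2)\\
$F_t(\hat x)$ & $\cO(\Lambda^2)$ & $\gamma^2\Lambda^2$ & Lemma~\ref{lem:fun}\\
$J$ & $\cO(\Lambda)$ & $\gamma^2\Lambda^2$ & Lemma~\ref{lem:fun}\\
$J^{-1}$ & $\cO(\gamma)$ & $\gamma^3\Lambda^3$ & (E3)\\
$F_t(\hat x)$ & $1/\gamma$ & $\gamma^3\Lambda^4$ & (E2)\\
$b$ & $\cO(1)$ & $\gamma^3\Lambda^4$ & (E1)\\
$b$ & $11\rho/12$ & $\gamma^4\Lambda^5$ & (E2)\\
\hline
\end{tabular}
\end{center}

\emph{Step 4: a branching process.} Define a random circuit recursively, treating the fixed circuits as exact for now.
\begin{itemize}
\item With probability $11/12$, it is the circuit with block $12b/(11\rho)$.
\item With probability $4^{-r}$, for each $r\ge2$, it is the circuit of Step 2 applied to $r$ independent copies of itself. Its block is damped by the factor $4^rB_r\rho^{r-1}$, which is at most $1$ by \eqref{eq:small}.
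\end{itemize}
These probabilities sum to $1$. The number $r$ of children of a node satisfies $\mathbb E\,2^r=17/12$. If the tree has more than $n$ nodes, then the first $n$ nodes explored have at least $n$ children in total. By Markov's inequality, this has probability at most $(17/24)^n$.

The circuit is therefore finite almost surely. Its block lies in $\cX$ and has norm at most $1$. Write its expectation as $\xi/\rho$. Independence and multilinearity give
\[
\xi/\rho=b/\rho+\sum_{r\ge2}\rho^{r-1}\Psi_r(\xi/\rho,\dots,\xi/\rho).
\]
So $\xi$ solves \eqref{eq:local} and $\|\xi\|\le\rho$. By Step 2, $\xi=\xi^*$.

\emph{Step 5: taking the expectation coherently.} Replace trees with more than $n=\cO(\log(1/\eta))$ nodes by the zero block. Round all probabilities to $\cO(\log(1/\eta))$ bits. This changes the expectation by at most $\eta/2$.

Prepare the random bits in uniform superposition and reversibly compute the description of the circuit. It consists of $\cO(n)$ rotations and calls to fixed circuits or their inverses. Execute it by controlled swaps and controlled calls, with fresh ancillas for each call. Then uncompute the description and undo the superposition. The block of the whole procedure is the average of the blocks.

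It suffices to implement each call with error $\cO(\eta/n)$. Hence $\xi^*$ is $(\rho,\gamma^4\Lambda^5\sqrt\kappa)$-encoded. Finally, $Aw(t)=A\hat w+\xi^*$ and $4\Lambda+\rho\le5\Lambda$.
\end{proof}

\subsection{The electrical-flow algorithm (QPF-EF)}
We now alternate the two conversions while raising the load. Each round starts from classical data, so the costs of the rounds add.

\begin{center}
\begin{algorithmic}
\State Algorithm: \textbf{QPF-EF}$(\kappa,\Lambda,\gamma)$
\State $\hat x\gets0$ \Comment{Empty checkpoint at the flat start}
\State $K_{\max}\gets\lceil C_1\gamma\Lambda^2/\delta\rceil$ \Comment{$C_1$ is a large absolute constant}
\For{$k=1,\dots,K_{\max}$}
\State $t\gets k/K_{\max}$
\State Encode $Aw(t)$ from $\hat x$ \Comment{Lemma~\ref{lem:solve}}
\State Sample a checkpoint within $\delta/2$ of $x(t)$ \Comment{Lemma~\ref{lem:down}}
\State Write it to QRAM in place of $\hat x$
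\EndFor
\State Output the encoding of $\diag(e^{w_j(1)})$ built from $\hat x$ \Comment{Lemmas~\ref{lem:solve} and \ref{lem:fun}}
\end{algorithmic}
\end{center}

\begin{theorem}\label{thm:main}
Assume the operating curve and the bounds \eqref{eq:promise} of Section~\ref{sec:par}. Let $\Gamma=\gamma^2\Lambda^3$, and let $v$ be the voltage vector at $t=1$. The algorithm QPF-EF has cost $\tO(\Gamma^5\sqrt\kappa)$, independently of $\epsilon$, and succeeds with probability at least $9/10$. After it succeeds, for any $0<\epsilon<\frac12$, each of the following can be done with probability at least $9/10$:
\begin{enumerate}
\item[(i)] prepare $\sum_jv_j\ket j/\|v\|$ to error $\epsilon$, at cost $\Gamma^2\sqrt\kappa\operatorname{polylog}(N\kappa\Gamma/\epsilon)$;
\item[(ii)] output any specified voltage $v_j$ to additive error $\epsilon$, at cost $\tO(\Gamma^2\sqrt\kappa/\epsilon)$.
\end{enumerate}
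\end{theorem}
\begin{proof}
By Lemma~\ref{lem:der} and the choice of $C_1$, consecutive solutions differ by at most $\delta/2$. A checkpoint within $\delta/2$ of one solution is therefore within $\delta$ of the next, as Lemma~\ref{lem:solve} requires. The initial checkpoint is exact. Use Lemma~\ref{lem:down} with $p=1/(10K_{\max})$. By induction and a union bound, all rounds succeed with probability at least $9/10$.

There are $K_{\max}=\cO(\gamma^2\Lambda^3)=\cO(\Gamma)$ rounds. Each takes $M=\tO(\gamma^4\Lambda^6)=\tO(\Gamma^2)$ shots. A shot costs $\tO(\Lambda\cdot\gamma^4\Lambda^5\sqrt\kappa)=\tO(\Gamma^2\sqrt\kappa)$. Writing a checkpoint and its partial sums costs $\tO(M)$. The total is $\tO(\Gamma^5\sqrt\kappa)$.

At the end, $\diag(v)$ is $(\cO(1),\Gamma^2\sqrt\kappa)$-encoded. For (i), apply it to the uniform superposition. This succeeds with constant probability because $|v_j|\ge\frac12$, so a constant number of attempts suffices. For (ii), apply amplitude estimation \cite{bhmt} to the two Hadamard tests on $\ket j$. It finds their acceptance probabilities to error $\cO(\epsilon)$ with $\cO(1/\epsilon)$ calls.
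\end{proof}

\section{Requirements for any power-flow algorithm}\label{sec:lower}
The lower bounds count accesses to the tables of Section~\ref{sec:up}. We work in the original units. All networks in this section have no PV buses and no shunts. They have a single nonzero injection, the real number $s=1/(8\gamma_0R)$ at a bus $o$, where $\gamma_0\ge\|AY^{-1}A^T\|$. Proposition~\ref{prop:par}(b) then supplies the operating curve, with $\Lambda=1$ and $\gamma=\cO(\gamma_0)$.

The exact equations give $\bar v_o(v_o-1)=s(Y^{-1})_{oo}$. Taking imaginary parts,
\begin{equation}\label{eq:read}
\im v_o=s\,\im(Y^{-1})_{oo}.
\end{equation}

\subsection{A quadratic advantage on planar grids}
The following grids have bounded degree and treewidth, so they belong to the class considered in \cite{kt}. The reduction is a bounded-degree form of the one used for effective resistance in \cite{ij}.

\begin{theorem}\label{thm:planar}
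There is a family of planar grids with identical lines, degree at most $3$ and treewidth at most $2$, on which one bus voltage can be estimated to error $1/250$ at quantum cost $\tO(\sqrt N)$. On this family, bounded-error classical algorithms need $\Omega(N)$ queries, and quantum algorithms need $\Omega(\sqrt N)$.
\end{theorem}
\begin{proof}
Take two complete binary trees of depth $n$. Join each root to the slack bus by a path of $n$ lines. For each $k$, a tie line may join the $k$th leaves of the two trees, and at most one tie is present. Give all lines admittance $e^{-\ii\pi/4}$. The graph has at most one cycle, so it is planar and has treewidth at most $2$.

We may take $\gamma_0=1$, $R=2n$ and $\kappa=6nN\ge\operatorname{tr}(DL^{-1})$. Theorem~\ref{thm:main} gives the upper bound.

Let $o$ be the first root. Without a tie, $(L^{-1})_{oo}=n$. With a tie, it is $n(3n+1)/(4n+1)\le4n/5$. By \eqref{eq:read}, the two values of $\im v_o$ differ by at least $1/(80\sqrt2)>2/250$. Each table entry depends on at most one possible tie. The estimate therefore decides whether one of $2^n=\Theta(N)$ bits is set. This takes $\Omega(N)$ classical queries and $\Omega(\sqrt N)$ quantum queries \cite{bbbv}.
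\end{proof}

\subsection{An exponential advantage with capacitive lines}
We realize a clock matrix, of the kind used in \cite{hhl}, as a lossless grid. Let $U_1,\dots,U_d$ be Hadamard and Toffoli gates on $n$ qubits that take a basis state $\ket{\rm in}$ to $\ket{\rm out}$. Let $H$ be a diagonal matrix on these qubits with entries in $[0,1]$. With clock values $0,\dots,d$, set
\[
G=I-\sum_{k=1}^d\ket k\bra{k-1}\otimes U_k,\qquad \hat H=\ket d\bra d\otimes H,
\]
\[
Q=\begin{pmatrix}\hat H&G^T\\G&0\end{pmatrix},\qquad
Q^{-1}=\begin{pmatrix}0&G^{-1}\\G^{-T}&-G^{-T}\hat HG^{-1}\end{pmatrix}.
\]
The geometric series for $G^{-1}$ terminates, so $\|G^{-1}\|\le d+1$ and $\|Q^{-1}\|=\cO(d^2)$. For the index $o=(0,{\rm in})$ of the second block, the same series gives $(Q^{-1})_{oo}=-\bra{\rm out}H\ket{\rm out}$.

Create one \emph{core} bus for each index of $Q$. For each pair $j<l$ with $Q_{jl}\ne0$, add a line of admittance $\ii Q_{jl}$. Let $\sigma_j=\sum_{l\ne j}Q_{jl}$, so that $|\sigma_j-1|\le\sqrt2$. Join $j$ to the slack bus by two lines, of admittances $-\ii(\sigma_j+1)$ and $\ii$. If $Q_{jj}\ne0$, also join it to the slack bus by a \emph{terminal} line of admittance $-\ii Q_{jj}$.

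Then $Y=-\ii Q$, the core buses have bounded degree, and $I\preceq L\preceq\cO(1)I$. Thus we may take $\kappa,R=\Theta(1)$ and $\gamma_0=\Theta(d^2)$. Equation \eqref{eq:read} becomes
\begin{equation}\label{eq:acc}
\im v_o=-s\bra{\rm out}H\ket{\rm out},\qquad s=\Theta(d^{-2}).
\end{equation}

\begin{theorem}\label{thm:bqp}
Let the tables be given by classical circuits, and let $\kappa,\Lambda,\gamma,1/\epsilon$ be given in unary. Under the assumptions of Section~\ref{sec:par}, the promise problem of deciding whether $\im v_o\le a-\epsilon$ or $\im v_o\ge a+\epsilon$, for given $o$ and $a$, is BQP-complete. It stays hard for $\kappa=\cO(1)$, $\Lambda=1$ and $\gamma,1/\epsilon=\cO(\log^2N)$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives membership. The checkpoints have polynomial length, so ordinary circuits can replace QRAM.

Hadamard and Toffoli gates suffice for BQP \cite{aharonov}. Pad the circuit so that $n\ge d$, and let $H$ project onto the accepting strings. By \eqref{eq:acc}, acceptance probabilities at least $2/3$ and at most $1/3$ give voltages separated by $\Omega(d^{-2})$. Every table entry is computable in polynomial time, and $N\ge2^d$.
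\end{proof}

\subsection{Optimality of $\sqrt\kappa/\epsilon$}
\begin{theorem}\label{thm:opt}
For all sufficiently large $\kappa$ and $1/\epsilon$, estimating one bus voltage to error $\epsilon$ with bounded failure probability requires
\[
\Omega\Big(\frac{\sqrt\kappa}{\epsilon\log^2(1/\epsilon)}\Big)
\]
quantum queries. This holds for networks with $N=\operatorname{poly}(\kappa/\epsilon)$, $\Lambda=1$, $\gamma=\cO(\log^2(1/\epsilon))$ and bounded degree away from the slack bus.
\end{theorem}
\begin{proof}
In the construction above, take $d=n$ and apply one Hadamard gate to each qubit of $\ket{0^n}$. Then $\bra{\rm out}H\ket{\rm out}=2^{-n}\sum_zH_{zz}$.

For each $z\in\{0,1\}^n$, replace the terminal line by a two-strand parity network, a standard device (compare \cite{wang}). It depends on hidden bits $a_{z,1},\dots,a_{z,\ell}$. Its buses are $(k,b)$, for $0\le k\le\ell$ and $b\in\{0,1\}$, and $(0,0)$ is the core bus. Join $(k-1,b)$ to $(k,b\oplus a_{z,k})$ with admittance $-\ii\ell$. Join $(\ell,b)$ to the slack bus with admittance $-\ii(1+b)$. Eliminating the new buses gives back $-\ii Q$, with $H_{zz}=1/2$ if the bits have even parity and $H_{zz}=2/3$ otherwise.

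We check the parameters. Every bus has effective resistance at most $2$ to the slack bus, so we take $R=2$. On each strand, $\max|u_j|^2$ is at most twice that strand's contribution to $\|Au\|^2$. Its weighted degrees sum to $\cO(\ell^2)$. Hence $D\preceq\cO(\ell^2)L$.

To bound $\gamma_0$, split the bus vectors into those that vanish on the core and those that are $L$-harmonic off the core. These two spaces are $L$-orthogonal. All new lines have $\omega_e=-\ii$, so $u^TYu'=-\ii\,u^TLu'$ whenever $u$ vanishes on the core. Thus the form $Y$ is block diagonal for this splitting, and equals $-\ii L$ on the first space. On the second space, in core coordinates, $Y$ is $-\ii Q$ and $L$ is at most $\cO(1)I$. So $\gamma_0=\Theta(n^2)$ is still valid, and \eqref{eq:acc} holds.

By \eqref{eq:acc}, an estimate of $v_o$ with error $c'/(n^22^n)$, for a small constant $c'$, determines how many strings $z$ have odd parity. It therefore determines the parity of all $2^n\ell$ hidden bits. This takes $\Omega(2^n\ell)$ quantum bit queries \cite{beals}. Each table entry depends on at most two bits, so it takes $\Omega(2^n\ell)$ table queries as well. Choose $\ell=\Theta(\sqrt\kappa)$ and the largest $n$ with $\epsilon\le c'/(n^22^n)$.
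\end{proof}

On these networks Theorem~\ref{thm:main} has total cost $\tO(\sqrt\kappa/\epsilon)$, so the two bounds agree up to logarithms.

\section{Toward implementation on quantum devices}
These results are asymptotic. They assume fault tolerance and a filled QRAM, whose hardware demands are discussed in \cite{liu}. If an unstructured grid must be read afresh for a single solve, or if all voltages must be printed, then no algorithm is sublinear. Our model omits phase-shifting transformers and the switching of generators at their reactive limits.

We have not optimized the powers of $\gamma$ and $\Lambda$, and they are too large for practical use. The bound \eqref{eq:new} has the stated advantage when $\Gamma$ grows slowly, as in the lattices and trees of Section~\ref{sec:par}. In a large interconnection whose total load far exceeds $1/R$, the parameter $\Lambda$ can grow linearly with $N$, and we claim no advantage there.

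Theorems~\ref{thm:bqp} and \ref{thm:opt} use capacitive lines. For inductive grids, Theorem~\ref{thm:planar} shows that the factor $\sqrt\kappa$ is needed up to logarithms. We have not determined the best joint dependence on $\kappa$ and $\epsilon$ for that class.

\end{document}
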